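\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\risk}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\Pn}{\wh{\mathbb P}}
\newcommand{\Sn}{\wh\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
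\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[The Corrected Sandwich Theorem for Wasserstein Estimation]
{An Elementary Proof of the Corrected Sandwich Theorem\\
for Wasserstein Mean Square Error Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the game in which a statistician estimates a signal from a noisy
linear measurement, while nature picks the laws of the signal and the noise
from two Wasserstein balls with normal centers. The main theorem of Nguyen,
Shafieezadeh-Abadeh, Kuhn and Mohajerin Esfahani asserts that an affine
estimator and a normal prior form a Nash equilibrium for all radii. In this
generality the theorem is false, as an example of Ding, Song, Niu, Cao and Shi
shows. We give a short, self-contained proof of the theorem in every instance
in which it is true, and the same proof identifies these instances. It rests
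on one completion of the square and invokes no minimax or duality theorem. We
also show that, for large radii, a nonlinear estimator can be strictly better
than every affine one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a signal $x\in\R^n$ is observed only through
\[
y=Hx+w,
\]
where $H\in\R^{m\times n}$ is given and the noise $w\in\R^m$ is independent
of~$x$. Let $\F$ be the space of measurable maps $\psi:\R^m\to\R^n$ of at most
linear growth, and let $\Ac\subseteq\F$ consist of the affine maps. When
$(x,w)$ has law $\Q$, the estimator $\psi$ incurs the average risk
\[
\risk(\psi,\Q)=\E_\Q\|x-\psi(Hx+w)\|^2 .
\]
The statistician knows only that the two marginals of $\Q$ are close to the
nominal laws $\Pn_x=\N(\wh\mu_x,\Sn_x)$ and $\Pn_w=\N(\wh\mu_w,\Sn_w)$, whose
covariance matrices may be singular.

\begin{definition}[Wasserstein distance]
A coupling of two laws $\Q_1,\Q_2$ with finite second moments is a pair of
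random vectors $z_1\sim\Q_1$ and $z_2\sim\Q_2$ on one probability space. Its
cost is $\E\|z_1-z_2\|^2$, and $\W(\Q_1,\Q_2)^2$ is the least cost of a
coupling. The minimum is attained \cite[Theorem~4.1]{villani}.
\end{definition}

Fix radii $\rho_x,\rho_w\ge0$. The \emph{Wasserstein ambiguity set} is
\[
\B=\big\{\Q_x\times\Q_w:\ \W(\Q_x,\Pn_x)\le\rho_x,\
\W(\Q_w,\Pn_w)\le\rho_w\big\}.
\]
Let $\B_\N$ consist of the normal members of $\B$ that have the nominal means.
Let the \emph{Gelbrich ambiguity set} $\G$ consist of all products
$\Q_x\times\Q_w$ that share their mean and covariance matrix with a normal
member of $\B$. This agrees with the definition of $\G$ in \cite{nguyen}
because of the classical formula \cite[Proposition~7]{givens}
\begin{equation}\label{eq:gelbrich}
\W\big(\N(\mu,\Sigma),\N(\wh\mu,\Sn)\big)^2=\|\mu-\wh\mu\|^2
+\Tr\big[\Sigma+\Sn-2(\Sn^{1/2}\Sigma\Sn^{1/2})^{1/2}\big].
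\end{equation}
We need \eqref{eq:gelbrich} only to match our definitions with those of
\cite{nguyen}. Since $\B_\N\subseteq\B\subseteq\G$ (see
Lemma~\ref{lem:normal}), we have
\begin{equation}\label{eq:chain}
\inf_{\psi\in\Ac}\sup_{\Q\in\G}\risk(\psi,\Q)\ \ge\
\inf_{\psi\in\F}\sup_{\Q\in\B}\risk(\psi,\Q)\ \ge\
\sup_{\Q\in\B}\inf_{\psi\in\F}\risk(\psi,\Q)\ \ge\
\sup_{\Q\in\B_\N}\inf_{\psi\in\F}\risk(\psi,\Q).
\end{equation}
The first three problems are called the \emph{Gelbrich}, the \emph{primal} and
the \emph{dual} problem, respectively.

The main result of Nguyen, Shafieezadeh-Abadeh, Kuhn and Mohajerin Esfahani
\cite[\S\,4]{nguyen} is the \emph{sandwich theorem}, according to which the
four values in \eqref{eq:chain} are always equal. Its corollaries concern the
case $\Sn_w\succ0$ and the convex program
\begin{equation}\label{eq:program}
\max\Big\{\Tr\big[\Sigma_x-\Sigma_xH^\top(H\Sigma_xH^\top+\Sigma_w)^{-1}
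H\Sigma_x\big]:\ \Sigma_x\in\Sc_x,\ \Sigma_w\in\Sc_w,\ \Sigma_w\succ0\Big\},
\end{equation}
where $\Sc_z=\{\Sigma_z\succeq0:\W(\N(\wh\mu_z,\Sigma_z),\Pn_z)\le\rho_z\}$
for $z\in\{x,w\}$. They state that any solution
$(\Sigma_x^\star,\Sigma_w^\star)$ yields a Nash equilibrium
$(\psi^\star,\Q^\star)$ through
\begin{equation}\label{eq:pair}
\begin{gathered}
\psi^\star(y)=\wh\mu_x+A^\star(y-H\wh\mu_x-\wh\mu_w),\qquad
A^\star=\Sigma_x^\star H^\top(H\Sigma_x^\star H^\top+\Sigma_w^\star)^{-1},\\
\Q^\star=\N(\wh\mu_x,\Sigma_x^\star)\times\N(\wh\mu_w,\Sigma_w^\star).
\end{gathered}
\end{equation}

\emph{These statements are false without a further hypothesis}, and so we
cannot prove them as printed. The following instance is due to Ding, Song,
Niu, Cao and Shi \cite[\S\,3.1]{ding}. We include a direct verification.

\begin{example}[Duality gap]\label{ex:gap}
Let $n=m=1$, $H=1$, $\Pn_x=\Pn_w=\N(0,1)$ and $\rho_x=\rho_w=2$. Under any
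$\Q\in\B$, both $x$ and $w$ have standard deviation at most $3$. The estimator
$y/2+b$ with the best intercept $b$ thus has risk $\Var(x-w)/4\le9/2$, and the
dual value is at most $9/2$. On the other hand, $\B$ contains the two laws
$\N(\pm\sqrt3,4)\times\N(\mp\sqrt3,4)$. Under them $y\sim\N(0,8)$, and
$x-y/2\sim\N(\pm\sqrt3,2)$ is independent of $y$. The two risks of any
$\psi\in\F$ therefore average to $5+\E(\psi(y)-y/2)^2$, and the primal value
is at least~$5$.
\end{example}

The error in \cite{nguyen} lies in the reformulation of the Gelbrich problem
in \S\,2 of that paper. A quadratic function of the two means is declared
concave there because the diagonal blocks of its Hessian are negative definite,
although the off-diagonal block need not vanish. At the optimal multipliers,
the quadratic part of this function is the form $q_A$ in \eqref{eq:q} below.
Its sign turns out to decide whether the theorem holds.

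This paper makes the following contributions.
\begin{enumerate}
\item We derive an exact identity for the risk of a linear estimator
(Proposition~\ref{prop:identity}). It splits the risk into the worst case over
centered laws, the form $q_A$, and two nonpositive remainders.
\item From this identity we deduce the sandwich theorem and its corollaries
under a condition that is also necessary (Theorem~\ref{thm:sandwich} and
Corollary~\ref{cor:nash}). Hence no true instance of these results is lost.
The condition holds whenever
$\rho_x^2\rho_w^2\le\lambda_{\min}(\Sn_x)\lambda_{\min}(\Sn_w)$. No condition
is needed if one of the means is known (Corollary~\ref{cor:known}), or for
$\Q^\star$ to be least favorable (Theorem~\ref{thm:dual}).
\item We show that the optimality of affine estimators, which does survive in
Example~\ref{ex:gap}, can fail as well (Proposition~\ref{prop:nonlinear}).
\end{enumerate}

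The closest earlier work is \cite{ding}. Besides Example~\ref{ex:gap}, it
contains the equality of the last two values in \eqref{eq:chain}, a necessary
and sufficient condition for the existence of an equilibrium, and a sufficient
condition for small radii. We claim no priority for results of these three
kinds; what we offer is a simpler proof. The approach of \cite{ding} uses
Gelbrich's inequality \cite{gelbrich}, Sion's minimax theorem, and the
solutions of a convex program and of its dual. The argument in \cite{nguyen}
uses Gelbrich's inequality, strong Lagrangian duality, the solution of two
nonlinear semidefinite programs, a stability theorem for parametric minimax
problems, and Sion's theorem several times. We invoke none of these. By working
with couplings instead of the right side of \eqref{eq:gelbrich}, we avoid
matrix square roots, and sufficiency and necessity come from the same identity.

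Related equilibria are known in models where the means of separately
constrained noise terms cannot interact. These include models with a single
Wasserstein ball \cite{nylof,kalman}, and control problems with centered noise
\cite{schobi,taskesen23} or with vanishing cross moments \cite{taskesen25}. In
control problems with independent noise of unknown mean, equilibria may not
exist \cite{schobi}, and a nonlinear correction may improve on all affine
policies \cite{fiechtner}. We know of no earlier example of the latter effect
in the present estimation problem.

Several of our ingredients are borrowed, although we prove them here.
Lemma~\ref{lem:normal} is classical \cite{dowson,gelbrich,givens}. In the
nonsingular case, the multiplier, the linear map and the two lower bounds of
Lemma~\ref{lem:displacement} occur in the appendix of \cite{nguyen}, and the
restriction to the set $\Sc^+$ below comes from that paper too. Completing the
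square around a stationary point, including the treatment of the singular case,
is modeled on the theory of trust region subproblems \cite{more}. The line
segment argument in Section~\ref{sec:dual} is a standard way to pass from a
least favorable model to a saddle point; see \cite{verdu}.

Section~\ref{sec:affine} analyzes a fixed linear estimator, and
Section~\ref{sec:dual} solves the dual problem. Section~\ref{sec:nash} combines
the two to prove the main results. Section~\ref{sec:nonlinear}, which is not
needed for that proof, treats nonlinear estimators.

\textbf{Notation.} The letter $z$ stands for either $x$ or $w$, and
$\sigma_z=\lambda_{\min}(\Sn_z)^{1/2}$. We write
$\langle D,\Sigma\rangle=\Tr[D\Sigma]$ and $|u|_D^2=u^\top Du$ for symmetric
matrices $D$ and $\Sigma$. Translating $x$, $w$ and $\psi$ changes neither
risks nor distances. We therefore assume from now on that $\wh\mu_x=0$ and
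$\wh\mu_w=0$.

\section{The Worst-Case Risk of Linear Estimators}
\label{sec:affine}

We begin with the observation that the cost of a coupling depends only on its
first two moments.

\begin{lemma}[Normal couplings]\label{lem:normal}
If a law with mean $\mu$ and covariance matrix $\Sigma$ lies within distance
$\rho_z$ of $\Pn_z$, then so do $\N(\mu,\Sigma)$ and $\N(0,\Sigma)$. Moreover,
$\Sc_z$ is convex and compact.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
A coupling $(z,\wh z)$ with cross-covariance matrix $C$ costs
$\|\mu\|^2+\Tr[\Sigma-2C+\Sn_z]$. The normal vector with the same covariance
matrix as $(z,\wh z)$ and with mean $(\mu,0)$ or $(0,0)$ costs no more, which
proves the first claim. Every positive semidefinite matrix is the covariance
matrix of a normal vector. Hence $\Sc_z$ is the projection of the closed convex
set
\[
\left\{(\Sigma,C):\
\begin{bmatrix}\Sigma&C\\C^\top&\Sn_z\end{bmatrix}\succeq0,\
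\Tr[\Sigma-2C+\Sn_z]\le\rho_z^2\right\}.
\]
This set is bounded, as $\Tr[\Sigma]^{1/2}\le\rho_z+\Tr[\Sn_z]^{1/2}$ by the
triangle inequality in $L^2$.
\end{proof}

Thus $\B\subseteq\G$, and the same means and covariance matrices occur in both
sets. In particular, an affine estimator has the same worst-case risk over $\G$
as over $\B$. We put $\Sc=\Sc_x\times\Sc_w$ and
\[
\Sc^+=\{(\Sigma_x,\Sigma_w)\in\Sc:\ \Sigma_x\succeq\sigma_x^2I,\
\Sigma_w\succeq\sigma_w^2I\}.
\]
Both sets are nonempty, convex and compact.

Fix $A\in\R^{n\times m}$, and set $\psi_A(y)=Ay$, $K=I-AH$, $D_x=K^\top K$ and
$D_w=A^\top A$. The estimation error is $Kx-Aw$. If $\Q\in\B$ has means
$\mu=(\mu_x,\mu_w)$ and covariance matrices $\Sigma=(\Sigma_x,\Sigma_w)$, then
\begin{equation}\label{eq:risk}
\risk(\psi_A,\Q)=\Phi(A,\Sigma)+\|K\mu_x-A\mu_w\|^2,\quad\text{where}\quad
\Phi(A,\Sigma)=\langle D_x,\Sigma_x\rangle+\langle D_w,\Sigma_w\rangle .
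\end{equation}
The worst-case risk over centered laws is therefore
\[
g(A)=\max_{\Sigma\in\Sc}\Phi(A,\Sigma).
\]

We next construct the displacement of $\wh z\sim\Pn_z$ that attains this
maximum. Drop the index $z$, and suppose that $\rho>0$. Let
$\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $D$, with orthonormal
eigenvectors $u_i$. Put $s_i=(u_i^\top\Sn u_i)^{1/2}$ and
$J=\{i:\lambda_is_i>0\}$. Define $\gamma$ as the smallest number in
$[\lambda_1,\infty)$ with
\begin{equation}\label{eq:gamma}
\sum_{i\in J}\Big(\frac{\lambda_is_i}{\gamma-\lambda_i}\Big)^2\le\rho^2 .
\end{equation}
The left side is a continuous map from $[\lambda_1,\infty)$ to $[0,\infty]$
that vanishes at infinity. So $\gamma$ exists, and equality holds in
\eqref{eq:gamma} whenever $\gamma>\lambda_1$.

\begin{lemma}[Worst-case displacement]\label{lem:displacement}
Let $\rho>0$, and let $\wh z\sim\N(0,\Sn)$ and $\eta\sim\N(0,1)$ be
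independent. There is a linear function $\delta$ of $(\wh z,\eta)$ such that
\[
(\gamma I-D)\delta=D\wh z\ \text{ almost surely},\qquad
\E\|\delta\|^2=\rho^2,\qquad \Cov(\wh z+\delta)\succeq\sigma^2I .
\]
Moreover, $\gamma\ge\lambda_1(1+\sigma/\rho)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:displacement}]
Let $c^2$ be the slack in \eqref{eq:gamma}, so that $c(\gamma-\lambda_1)=0$,
and set
\[
\delta=\sum_{i\in J}\frac{\lambda_i}{\gamma-\lambda_i}\,u_iu_i^\top\wh z
+c\,\eta\,u_1 .
\]
The first property holds because $\lambda_iu_i^\top\wh z=0$ almost surely for
$i\notin J$, and the second holds by the choice of~$c$. Next,
$\wh z+\delta=T\wh z+c\eta u_1$ with a symmetric matrix $T\succeq I$, whence
$\Cov(\wh z+\delta)\succeq T\Sn T\succeq\sigma^2T^2\succeq\sigma^2I$. Finally,
taking $L^2$-norms in $(\gamma-\lambda_1)u_1^\top\delta=\lambda_1u_1^\top\wh z$
gives $(\gamma-\lambda_1)\rho\ge\lambda_1\sigma$.
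\end{proof}

If $\rho=0$, we simply put $\gamma=\lambda_1$ and $\delta=0$. Restoring the
index, we have attached to $A$ two displacements $\delta_z$ and two numbers
$\gamma_z$ with $\gamma_zI\succeq D_z$. Define the quadratic form
\begin{equation}\label{eq:q}
q_A(\mu)=\|K\mu_x-A\mu_w\|^2-\gamma_x\|\mu_x\|^2-\gamma_w\|\mu_w\|^2 .
\end{equation}
Its first term is the squared bias that nature gains by shifting the means. The
other two terms measure the variance that nature loses by spending part of its
budget on the shift.

\begin{proposition}[Risk identity]\label{prop:identity}
Let $(x,\wh x,\delta_x)$ and $(w,\wh w,\delta_w)$ be two independent triples,
where $(\wh z,\delta_z)$ is as above and $\E\|z-\wh z\|^2\le\rho_z^2$. If
$(x,w)$ has law $\Q$ and mean $\mu$, then
\begin{equation}\label{eq:identity}
\risk(\psi_A,\Q)=g(A)+q_A(\mu)-r_x-r_w,
\end{equation}
where
\[
r_z=\gamma_z\big(\rho_z^2-\E\|z-\wh z\|^2\big)
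+\E|z-\mu_z-\wh z-\delta_z|^2_{\gamma_zI-D_z}\ \ge\ 0 .
\]
Moreover, the maximum that defines $g(A)$ is attained in $\Sc^+$.
\end{proposition}

Every $\Q\in\B$ arises in this way: take optimal couplings, and adjoin an
independent $\eta$ to each of them.

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Drop the index $z$ and let $\rho>0$. As $(\gamma I-D)\delta=D\wh z$, completing
the square gives
\[
|\wh z+\Delta|_D^2-\gamma\|\Delta\|^2
=|\wh z+\delta|_D^2-\gamma\|\delta\|^2-|\Delta-\delta|^2_{\gamma I-D}
\qquad\text{for every vector }\Delta .
\]
Substitute $\Delta=z-\mu_z-\wh z$ and take expectations. Since
$\E\|\Delta\|^2=\E\|z-\wh z\|^2-\|\mu_z\|^2$, we obtain
\[
\langle D_z,\Cov(z)\rangle=h_z-\gamma_z\|\mu_z\|^2-r_z,
\quad\text{where}\quad h_z=\E|\wh z+\delta_z|^2_{D_z}.
\]
This equation also holds if $\rho_z=0$, because then $z=\wh z$. Inserting it
into \eqref{eq:risk} yields \eqref{eq:identity} with $h_x+h_w$ in place of
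$g(A)$. For centered laws we conclude that $\Phi(A,\cdot)\le h_x+h_w$ on $\Sc$.
Equality holds for the choice $z=\wh z+\delta_z$, whose covariance matrices lie
in $\Sc^+$. Hence $h_x+h_w=g(A)$, and both claims follow.
\end{proof}

\begin{definition}[Shift-proof matrices]
We call $A$ \emph{shift-proof} if $\rho_x\rho_w=0$ or if $q_A$ is negative
semidefinite.
\end{definition}

\begin{corollary}[Worst-case risk]\label{cor:worst}
The following statements hold.
\begin{enumerate}
\item[(i)] If $A$ is shift-proof, then $\sup_{\Q\in\B}\risk(\psi_A,\Q)=g(A)$.
\item[(ii)] Otherwise, $\risk(\psi_A,\Q)>g(A)$ for some normal $\Q\in\B$, whose
noise covariance matrix can be taken nonsingular if $\Sn_w\succ0$.
\item[(iii)] If $\rho_x\rho_w\le\sigma_x\sigma_w$, then every $A$ is
shift-proof.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
If $\rho_x\rho_w=0$, then one of the two means vanishes under each $\Q\in\B$,
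and so $q_A(\mu)\le0$ because $\gamma_zI\succeq D_z$. Thus (i) follows from
\eqref{eq:identity}, and we may assume below that $\rho_x\rho_w>0$.

For (ii), choose $\mu$ with $q_A(\mu)>0$. For small $t>0$, let $\Q_t$ be the
normal law of $(x,w)$ defined by
\[
z=\wh z+t\mu_z+\theta_z\delta_z,\qquad
\theta_z=\big(1-t^2\|\mu_z\|^2/\rho_z^2\big)^{1/2}=1-O(t^2).
\]
Then $\E\|z-\wh z\|^2=\rho_z^2$ and $r_z=O((1-\theta_z)^2)=O(t^4)$. So
$\Q_t\in\B$ and $\risk(\psi_A,\Q_t)=g(A)+t^2q_A(\mu)-O(t^4)$. As
$t\downarrow0$, the noise covariance matrix tends to
$\Cov(\wh w+\delta_w)\succeq\sigma_w^2I$. Any small enough $t$ will do.

For (iii), put $\kappa=\sigma_x/\rho_x>0$, so that
$1/\kappa\le\sigma_w/\rho_w$. The last bound of Lemma~\ref{lem:displacement}
gives
\[
\|K\mu_x-A\mu_w\|^2\le(1+\kappa)\|K\mu_x\|^2+(1+1/\kappa)\|A\mu_w\|^2
\le\gamma_x\|\mu_x\|^2+\gamma_w\|\mu_w\|^2 .\qedhere
\]
\end{proof}

\section{The Dual Problem and Least Favorable Priors}
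\label{sec:dual}

In the dual problem the statistician moves second and can cancel any bias, so
the means play no role. Define
\[
v=\inf_Ag(A)\qquad\text{and}\qquad f(\Sigma)=\inf_A\Phi(A,\Sigma).
\]
The function $f$ is concave, and $f\le v$ on $\Sc$. If $\Sigma_w\succ0$, then
$\Phi(\cdot,\Sigma)$ is a strictly convex quadratic function with minimizer
$\Sigma_xH^\top(H\Sigma_xH^\top+\Sigma_w)^{-1}$, and $f(\Sigma)$ is the
objective of \eqref{eq:program}.

\begin{theorem}[Least favorable prior]\label{thm:dual}
The last two values in \eqref{eq:chain} equal $v$ and are attained in $\B_\N$.
If $\Sn_w\succ0$, then \eqref{eq:program} is solvable and has value $v$. For
each of its solutions, the law $\Q^\star$ in \eqref{eq:pair} solves the dual
problem, and $A^\star$ is the only matrix with $g(A^\star)=v$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Fix $\eps\ge0$ with $\sigma_w^2+\eps>0$, and let
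$\Phi_\eps(A,\Sigma)=\Phi(A,\Sigma)+\eps\Tr[A^\top A]$. For $\Sigma\in\Sc^+$
this function is minimized by
$A(\Sigma)=\Sigma_xH^\top(H\Sigma_xH^\top+\Sigma_w+\eps I)^{-1}$, which is
continuous in $\Sigma$. Let $\Sigma^\eps$ maximize
$\Phi_\eps(A(\Sigma),\Sigma)$ over the compact set $\Sc^+$, let $v_\eps$ be the
maximum, and put $A^\eps=A(\Sigma^\eps)$. Given $\Sigma\in\Sc^+$ and
$t\in(0,1]$, set $\Sigma(t)=(1-t)\Sigma^\eps+t\Sigma\in\Sc^+$. As $\Phi_\eps$
is affine in its second argument,
\[
v_\eps\ \ge\ \Phi_\eps\big(A(\Sigma(t)),\Sigma(t)\big)\ \ge\
(1-t)v_\eps+t\,\Phi_\eps\big(A(\Sigma(t)),\Sigma\big).
\]
Thus $\Phi_\eps(A(\Sigma(t)),\Sigma)\le v_\eps$. Let $t\downarrow0$ and then
maximize over $\Sigma\in\Sc^+$. By the last claim of
Proposition~\ref{prop:identity},
\begin{equation}\label{eq:eps}
v\le g(A^\eps)\le v_\eps\le\Phi(A,\Sigma^\eps)+\eps\Tr[A^\top A]
\qquad\text{for all }A .
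\end{equation}
Any limit point $\bar\Sigma$ of $\Sigma^\eps$ as $\eps\downarrow0$ therefore
satisfies $f(\bar\Sigma)=v$.

Let $\Q\in\B$ have covariance matrices $\Sigma$, which lie in $\Sc$ by
Lemma~\ref{lem:normal}. The estimator $Ay+K\mu_x-A\mu_w$ has risk
$\Phi(A,\Sigma)$, so $\inf_{\psi\in\F}\risk(\psi,\Q)\le f(\Sigma)\le v$. The
first inequality is tight for $\Q\in\B_\N$, since $\E_\Q[x\,|\,y]$ is then
linear in $y$. Choosing $\Sigma=\bar\Sigma$ proves the first claim.

If $\Sn_w\succ0$, then $\bar\Sigma\in\Sc^+$ is feasible in \eqref{eq:program}
and hence optimal. Any solution $\Sigma^\star$ thus has $f(\Sigma^\star)=v$,
and $\Q^\star$ solves the dual problem. We may now take $\eps=0$ in
\eqref{eq:eps}, which gives $g(A^0)=v$ because $v_0=f(\Sigma^0)\le v$. Finally,
any $A$ with $g(A)=v$ satisfies $\Phi(A,\Sigma^\star)\le v=f(\Sigma^\star)$. It
therefore equals the unique minimizer $A^\star$ of $\Phi(\cdot,\Sigma^\star)$.
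\end{proof}

\begin{remark}[Singular noise]
In \cite{nguyen} the members of $\B_\N$ must also satisfy $\Sigma_w\succ0$.
Unless it makes $\B_\N$ empty, this requirement does not change the last value
in \eqref{eq:chain}. Indeed, if $\Sigma\in\Sc$ meets it, then so does
$(1-t)\bar\Sigma+t\Sigma$ for $t\in(0,1]$, and $f$ is at least $(1-t)v$ at this
point.
\end{remark}

\section{The Sandwich Theorem and Nash Equilibria}
\label{sec:nash}

The main theorem now follows by comparing the two previous sections. It allows
for singular nominal covariance matrices and for vanishing radii.

\begin{theorem}[Corrected sandwich theorem]\label{thm:sandwich}
The four values in \eqref{eq:chain} coincide if and only if some minimizer of
$g$ is shift-proof. They coincide in particular if
$\rho_x\rho_w\le\sigma_x\sigma_w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
The last value in \eqref{eq:chain} is $v=\inf_Ag(A)$ by Theorem~\ref{thm:dual}.
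The first value is at most $g(A)$ for every shift-proof $A$, by
Corollary~\ref{cor:worst}(i) and because $\G$ may be replaced with $\B$ for
affine estimators. This proves sufficiency and, in view of
Corollary~\ref{cor:worst}(iii), the second claim.

Conversely, suppose that the first value is $v$. The map
$(K,A,b)\mapsto\sup_{\Q\in\B}(\E_\Q\|Kx-Aw-b\|^2)^{1/2}$ is a seminorm on a
finite-dimensional space. It is a norm modulo its kernel, and so it attains its
infimum on the affine subspace $\{K=I-AH\}$. Hence some estimator $Ay+b$ has
worst-case risk $v$. Testing it against $\B_\N$ gives
$g(A)+\|b\|^2\le v\le g(A)$. Thus $b=0$ and $g(A)=v$, and $A$ is shift-proof by
Corollary~\ref{cor:worst}(ii).
\end{proof}

If $\Sn_w\succ0$, then only the matrix $A^\star$ has to be tested. When it
fails the test, even nonlinear estimators cannot close the gap.

\begin{corollary}[Nash equilibrium]\label{cor:nash}
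Let $\Sn_w\succ0$, and construct $A^\star$, $\psi^\star$ and $\Q^\star$ via
\eqref{eq:pair} from any solution of \eqref{eq:program}. The following are
equivalent.
\begin{enumerate}
\item[(i)] The matrix $A^\star$ is shift-proof.
\item[(ii)] We have
$\risk(\psi^\star,\Q)\le\risk(\psi^\star,\Q^\star)\le\risk(\psi,\Q^\star)$
for all $\psi\in\F$ and $\Q\in\B$.
\item[(iii)] The primal and the dual problem have the same value.
\end{enumerate}
These statements hold if $\rho_x\rho_w\le\sigma_x\sigma_w$. When they hold,
$\psi^\star$ solves the primal problem and is the only solution of the Gelbrich
problem. When they fail, the game has no Nash equilibrium.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:nash}]
Theorem~\ref{thm:dual} gives $g(A^\star)=v=f(\Sigma^\star)$. As
$\psi^\star(y)=\E_{\Q^\star}[x\,|\,y]$, we have
\begin{equation}\label{eq:pythagoras}
\risk(\psi,\Q^\star)=v+\E_{\Q^\star}\|\psi(y)-\psi^\star(y)\|^2
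\qquad\text{for all }\psi\in\F .
\end{equation}
Together with Corollary~\ref{cor:worst}(i), this shows that (i) implies (ii).
The existence of any Nash equilibrium, and in particular (ii), implies (iii).

Assume (iii), and pick $\psi_k\in\F$ whose worst-case risks tend to $v$. By
\eqref{eq:pythagoras}, a subsequence converges to $\psi^\star$ almost surely
under the law of $y$ induced by $\Q^\star$. This law has a positive density
because $\Sigma^\star_w\succ0$, so the convergence holds Lebesgue almost
everywhere. Fatou's lemma then yields $\risk(\psi^\star,\Q)\le v=g(A^\star)$
for every $\Q\in\B$ under which $y$ has a density. By
Corollary~\ref{cor:worst}(ii), statement (i) follows.

The claim about small radii is Corollary~\ref{cor:worst}(iii). Under (i), the
worst-case risk of $\psi^\star$ over $\B$ and over $\G$ is $v$, which is
optimal by \eqref{eq:chain}. Finally, the proof of Theorem~\ref{thm:sandwich}
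shows that an affine estimator with worst-case risk $v$ has $b=0$ and $g(A)=v$.
It equals $\psi^\star$ by Theorem~\ref{thm:dual}.
\end{proof}

The original conclusions can also be restored for all radii by shrinking the
ambiguity sets.

\begin{corollary}[One known mean]\label{cor:known}
Restrict $\B$ and $\G$ to the laws under which at least one of $x$ and $w$ has
its nominal mean. Then all four values in \eqref{eq:chain} equal $v$. If
$\Sn_w\succ0$, then $(\psi^\star,\Q^\star)$ is a Nash equilibrium of the
restricted game.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:known}]
On the restricted sets $q_A(\mu)\le0$, and so $\risk(\psi_A,\Q)\le g(A)$ for
every $A$ by \eqref{eq:identity}. These sets still contain $\B_\N$. It remains
to apply Theorem~\ref{thm:dual} and \eqref{eq:pythagoras}.
\end{proof}

\begin{remark}[Sharpness of the radius bound]
Let $n=m=1$, $H\ne0$ and $\sigma_w,\rho_x,\rho_w>0$. Then \eqref{eq:gamma}
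gives $\gamma_z=D_z(1+\sigma_z/\rho_z)$. The objective of \eqref{eq:program} is
$\Sigma_x\Sigma_w/(H^2\Sigma_x+\Sigma_w)$, so $\Sigma_x^\star>0$, and both
$A^\star$ and $K^\star=1-A^\star H$ are nonzero. In the variables
$\alpha=K^\star\mu_x$ and $\beta=A^\star\mu_w$ we get
\[
q_{A^\star}(\mu)=(\sigma_x/\rho_x)\,\alpha^2-2\alpha\beta
+(\sigma_w/\rho_w)\,\beta^2 .
\]
The scalar game thus has a Nash equilibrium exactly when
$\rho_x\rho_w\le\sigma_x\sigma_w$.
\end{remark}

\section{Suboptimality of Affine Estimators for Large Radii}
\label{sec:nonlinear}

In Example~\ref{ex:gap} the primal problem still has an affine solution.
Indeed, the identity $z^2=2(z-\wh z)^2+2\wh z^2-(z-2\wh z)^2$ gives
$\E z^2\le10-\mu_z^2$ there, so the risk of $y/2$ is at most
$(20-(\mu_x+\mu_w)^2)/4\le5$. One might hope that this part of the original
claim holds for all radii. It does not.

\begin{proposition}[A better nonlinear estimator]\label{prop:nonlinear}
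Let $n=m=1$, $H=1$, $\Pn_x=\N(0,1)$, $\Pn_w=\N(0,16)$, $\rho_x^2=40$ and
$\rho_w^2=13$. The least worst-case risk of an affine estimator over $\B$ is
$63/2$. For all sufficiently small $\eps>0$, the estimator
$\phi_\eps(y)=y/2+\eps\sin(y/3)$ has a strictly smaller worst-case risk.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
Realize $\Q\in\B$ by two independent optimal couplings $(x,\wh x)$ and
$(w,\wh w)$. We have $4\risk(\phi_0,\Q)=\E x^2+\E w^2-2\mu_x\mu_w$ as well as
\[
x^2=\tfrac32(x-\wh x)^2+3\wh x^2-\tfrac12(x-3\wh x)^2,\qquad
w^2=3(w-\wh w)^2+\tfrac32\wh w^2-2(w-\tfrac32\wh w)^2 .
\]
Taking expectations gives
\begin{equation}\label{eq:certificate}
\begin{aligned}
126-4\risk(\phi_0,\Q)={}&\tfrac32\big(40-\E(x-\wh x)^2\big)
+3\big(13-\E(w-\wh w)^2\big)\\
&+\tfrac12\Var(x-3\wh x)+2\Var(w-\tfrac32\wh w)+\tfrac12(\mu_x+2\mu_w)^2 .
\end{aligned}
\end{equation}
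All five terms on the right are nonnegative, so $\risk(\phi_0,\Q)\le63/2$.
Equality holds for the laws $\Q^\pm=\N(\pm6,9)\times\N(\mp3,36)\in\B$, which
correspond to $x=3\wh x\pm6$ and $w=\tfrac32\wh w\mp3$. Under their equal
mixture, the error $x-y/2$ has mean zero and is orthogonal to $y$, because
$\E x^2=\E w^2=45$. So $\phi_0$ is the best affine estimator for this mixture,
and every affine estimator has risk at least $63/2$ under $\Q^+$ or $\Q^-$.
This proves the first claim.

Define $\ell(\Q)=\E_\Q[(x-y/2)\sin(y/3)]$. This function is bounded on $\B$,
and
\begin{equation}\label{eq:perturb}
\risk(\phi_\eps,\Q)\le\risk(\phi_0,\Q)-2\eps\,\ell(\Q)+\eps^2 .
\end{equation}
Under $\Q^+$ we have $y/3\sim\N(1,5)$, while $x-y/2$ has mean $9/2$ and
covariance $-9/2$ with $y/3$. Symmetry and Gaussian integration by parts yield
\[
\ell(\Q^-)=\ell(\Q^+)=\tfrac92\,\E_{\Q^+}\big[\sin(y/3)-\cos(y/3)\big]
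=\tfrac92\,e^{-5/2}(\sin1-\cos1)>0 .
\]
If the second claim failed, there would be $\eps_k\downarrow0$ and $\Q_k\in\B$
with $\risk(\phi_{\eps_k},\Q_k)\ge63/2-\eps_k^2$. By \eqref{eq:perturb}, this
forces $\ell(\Q_k)\le\eps_k$ and $\risk(\phi_0,\Q_k)\to63/2$. Each of the five
terms in \eqref{eq:certificate} then tends to zero. The first and the third
give $\mu_x^2=\E(x-\wh x)^2-\Var(x-\wh x)\to40-4$. By the fifth,
$(\mu_x,\mu_w)\to\pm(6,-3)$ along a subsequence, for one choice of sign. The
two variance terms now show that this subsequence converges to $\Q^\pm$ in
Wasserstein distance. The integrand of $\ell$ is continuous and grows at most
linearly, so $\ell(\Q_k)\to\ell(\Q^\pm)>0$ along the subsequence. This
contradicts $\ell(\Q_k)\le\eps_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ding}
{\sc X.~Ding, E.~Song, D.~Niu, Z.~Cao, and Q.~Shi}, {\em Exactly or
approximately Wasserstein distributionally robust estimation according to
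Wasserstein radii being small or large}, arXiv:2510.01763, 2025.

\bibitem{dowson}
{\sc D.~C. Dowson and B.~V. Landau}, {\em The Fr\'echet distance between
multivariate normal distributions}, Journal of Multivariate Analysis, 12
(1982), pp.~450--455.

\bibitem{fiechtner}
{\sc L.-B. Fiechtner and J.~Blanchet}, {\em Distributionally robust regret in
linear-quadratic control}, arXiv:2612.17705, 2026.

\bibitem{gelbrich}
{\sc M.~Gelbrich}, {\em On a formula for the $L^2$ Wasserstein metric between
measures on Euclidean and Hilbert spaces}, Mathematische Nachrichten, 147
(1990), pp.~185--203.

\bibitem{givens}
{\sc C.~R. Givens and R.~M. Shortt}, {\em A class of Wasserstein metrics for
probability distributions}, Michigan Mathematical Journal, 31 (1984),
pp.~231--240.

\bibitem{more}
{\sc J.~J. Mor\'e and D.~C. Sorensen}, {\em Computing a trust region step},
SIAM Journal on Scientific and Statistical Computing, 4 (1983), pp.~553--572.

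\bibitem{nguyen}
{\sc V.~A. Nguyen, S.~Shafieezadeh-Abadeh, D.~Kuhn, and P.~Mohajerin
Esfahani}, {\em Bridging Bayesian and minimax mean square error estimation via
Wasserstein distributionally robust optimization}, Mathematics of Operations
Research, 48 (2023), pp.~1--37. Section numbers refer to arXiv:1911.03539.

\bibitem{nylof}
{\sc J.~Nyl\"of, D.~Kuhn, J.~Lygeros, and G.~Ferrari-Trecate}, {\em Optimality
of affine policies in distributionally robust linear-quadratic control with
temporally correlated noise}, arXiv:2609.27653, 2026.

\bibitem{schobi}
{\sc A.~Sch\"obi, N.~Lanzetti, F.~D\"orfler, R.~D'Andrea, and A.~Terpin},
{\em Distributionally robust linear quadratic Gaussian regulator with
stationary distributions}, arXiv:2410.22826.

\bibitem{kalman}
{\sc S.~Shafieezadeh-Abadeh, V.~A. Nguyen, D.~Kuhn, and P.~Mohajerin
Esfahani}, {\em Wasserstein distributionally robust Kalman filtering}, in
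Advances in Neural Information Processing Systems 31, 2018.

\bibitem{taskesen23}
{\sc B.~Ta\c{s}kesen, D.~A. Iancu, \c{C}.~Ko\c{c}yi\u{g}it, and D.~Kuhn},
{\em Distributionally robust linear quadratic control}, arXiv:2305.17037, 2023.

\bibitem{taskesen25}
{\sc B.~Ta\c{s}kesen, D.~A. Iancu, \c{C}.~Ko\c{c}yi\u{g}it, and D.~Kuhn},
{\em Optimality of linear policies in distributionally robust linear quadratic
control}, arXiv:2508.11858, 2025.

\bibitem{verdu}
{\sc S.~Verd\'u and H.~V. Poor}, {\em On minimax robustness: A general approach
and applications}, IEEE Transactions on Information Theory, 30 (1984),
pp.~328--340.

\bibitem{villani}
{\sc C.~Villani}, {\em Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
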